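\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdomega}{\boldsymbol{\omega}}
\newcommand{\bdeta}{\boldsymbol{\eta}}
\newcommand{\vol}{{\rm vol}}

\title[Almost minimizing maps from the $K3$ surface]{A short construction of almost energy minimizing maps from the collapsing $K3$ surface to a flat 3-dimensional orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori proved that Foscolo's collapsing hyper-K\"ahler metrics on the $K3$ surface admit Gromov-Hausdorff approximation maps whose Dirichlet energy asymptotically attains a homotopy invariant lower bound. We give a short proof of this theorem. Our maps are constant on each ALF region, so the argument needs no estimates on ALF gravitational instantons and no description of their interior topology. The ratio of the energy to the lower bound is $1+O(\ep^{6/5})$.
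\end{abstract}

\maketitle

\section{Introduction}
Hyper-K\"ahler metrics of fixed diameter on the $K3$ surface can collapse to spaces of dimension $1$, $2$ or $3$. Examples are due, respectively, to Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}, to Gross and Wilson \cite{GW}, and to Foscolo \cite{Foscolo}. The possible limits were determined by Sun and Zhang \cite{SZ}. Foscolo's limit is the orbifold $Y:=\T/\{\pm1\}$, where $\T=\R^3/\Z^3$ carries a flat metric $g_\T$. His metrics are obtained by gluing ALF gravitational instantons into a circle fibration over the complement of a finite subset of $Y$. They have since been used to study closed geodesics \cite{Oliveira} and special Lagrangian submanifolds \cite{PT}.

In the example of Gross and Wilson, the collapsing takes place along a holomorphic map. By an identity of Lichnerowicz \cite{Lich}, such a map minimizes the Dirichlet energy
\[
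\E(f)=\int\|df\|^2\,\vol_g
\]
in its homotopy class. Hattori extended this principle to other geometries in \cite{HattoriCal}, and in \cite{Hattori} he found an asymptotic counterpart for Foscolo's metrics. To state it, let $X$ be the $K3$ surface and $[X,Y]$ the set of homotopy classes of smooth maps $X\to Y$, in the orbifold sense recalled in Section \ref{sec map}.

\begin{thm}[{Hattori \cite[Theorem 1.1]{Hattori}}]\label{thm main}
Let $(g_\ep)_{0<\ep\le\ep_0}$, with $\ep_0$ sufficiently small, be one of Foscolo's families of hyper-K\"ahler metrics on $X$, with Gromov-Hausdorff limit $(Y,g_\T)$ as $\ep\to0$. There are functions $\I_\ep\colon[X,Y]\to\R$ such that the energy with respect to $g_\ep$ satisfies $\E(f)\ge\I_\ep([f])$ for every $\ep$ and every smooth $f\colon X\to Y$. There are also smooth maps $F_\ep\colon X\to Y$ such that
\begin{itemize}
\item[(i)] the $F_\ep$ are approximation maps for the convergence $(X,g_\ep)\to(Y,g_\T)$;
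\item[(ii)] the class $[F_\ep]$ does not depend on $\ep$;
\item[(iii)] $\I_\ep([F_\ep])$ is positive for every $\ep$ and tends to $0$ as $\ep\to0$;
\item[(iv)] $\E(F_\ep)/\I_\ep([F_\ep])\to1$ as $\ep\to0$.
\end{itemize}
\end{thm}

The proof in \cite{Hattori}, which is the only one we know of, extends the projection of the circle fibration smoothly over each ALF space. For the dihedral spaces this uses a model of the Atiyah-Hitchin manifold and a gluing description of the spaces of type $D_m$. The volume, the energy and the invariant are then estimated on every piece for an approximately hyper-K\"ahler structure, and the results are transferred to $g_\ep$.

Here we compose the projection with a self-map of $Y$ which shrinks a ball of small radius $r$ about each puncture to its center. The composite extends over the ALF spaces by constants, so these carry no energy, whatever their geometry is. The self-map has a uniform Lipschitz bound and differs from the identity only on a set of volume $O(r^3)$. One integration over the circle fibration therefore gives (iii) and (iv), and varying $r$ gives (ii). Property (i) follows from the classical fact that a surjective $1$-Lipschitz self-map of a compact metric space is an isometry. We obtain the rate $O(\ep^{6/5})$ in (iv), compared with $O(\ep^{11/10})$ in \cite{Hattori}.

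The invariant $\I_\ep$, and the observation that the Gibbons-Hawking projection realizes equality in the pointwise bound, are Hattori's. We derive the bound by applying Lichnerowicz's identity to each of the three complex structures; a similar identity for hyper-K\"ahler targets appears in Chen and Li \cite{ChenLi}. Shrinking small balls is of course a standard device. Our contribution is the observation that it removes the ALF spaces from the problem.

Section \ref{sec triple} fixes our conventions, and Section \ref{sec Foscolo} states what we use from \cite{Foscolo}. In Section \ref{sec map} we define $F_\ep$ and prove (i) and (ii). The lower bound is proved in Section \ref{sec lower}, and (iii) and (iv) in Section \ref{sec energy}.

\section{Hyper-K\"ahler triples and their metrics}\label{sec triple}
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. A \emph{hyper-K\"ahler triple} on a $4$-manifold is a triple $\bdomega=(\omega_1,\omega_2,\omega_3)$ of closed $2$-forms with $\omega_1^2=\omega_2^2=\omega_3^2$ nowhere zero and $\omega_j\wedge\omega_k=0$. It determines a metric $g$, with volume form $\vol_g=\omega_i^2/2$, for which the $\omega_i$ are self-dual and
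\[
\omega_i=g(J_i\,\cdot,\cdot).
\]
The $J_i$ are anticommuting orthogonal complex structures, and $J_jJ_k=\sigma J_i$ for a sign $\sigma$. We let $J_i$ act on $1$-forms through $g$, that is, $J_ia=-a\circ J_i$.

\begin{lem}\label{lem compare}
Let $\bdomega,\bdomega^0$ be hyper-K\"ahler triples with associated structures $(g,J_i)$, $(g^0,J_i^0)$. If $|\bdomega-\bdomega^0|_{g^0}\le\kappa$ at a point and $\kappa$ is smaller than a universal constant, then $|g-g^0|_{g^0}$ and $|J_i-J_i^0|_{g^0}$ are at most $C\kappa$ at that point, with $C$ universal.
\end{lem}
\begin{proof}
View $g$ and $\omega_i=gJ_i$ as maps from vectors to covectors. Then
\[
\sigma J_i=\omega_k^{-1}\omega_j,\qquad \sigma g=-\omega_i\omega_k^{-1}\omega_j .
\]
In a $g^0$-orthonormal basis the $\omega^0_i$ are orthogonal matrices. Hence $\sigma J_i=\sigma^0J_i^0+O(\kappa)$ and $\sigma g=\sigma^0g^0+O(\kappa)$. Since both metrics are positive, $\sigma=\sigma^0$.
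\end{proof}

\section{Collapsing metrics on the $K3$ surface}\label{sec Foscolo}
This section recalls the definition of the family $g_\ep$. All $O(\cdot)$ and $o(\cdot)$ terms refer to $\ep\to0$ and are uniform in the points involved.

\subsection{The Gibbons-Hawking region}
Write $g_\T=\theta_1^2+\theta_2^2+\theta_3^2$ with parallel $1$-forms $\theta_i$, and put $\Theta_i:=\theta_j\wedge\theta_k$. The construction in \cite[Section 4]{Foscolo} starts from the following data, which do not depend on $\ep$.
\begin{itemize}
\item A finite set $S=-S\subset\T$ containing the eight fixed points of $-1$. We write $\rho$ for the distance from $S$.
\item An even harmonic function $h$ on $\T\setminus S$ with $|h|\le C/\rho$.
\item A principal $U(1)$-bundle $P\to\T\setminus S$ with a connection form $\theta$ such that $d\theta=*dh$. The integral of $\theta$ over a fiber is $2\pi$.
\item An involution $\tau$ of $P$ covering $-1$, with $\tau^*\theta=-\theta$.
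\end{itemize}
Let $M:=P/\tau$ and let $\mu\colon M\to Y$ be the projection. Local computations on $M$ are made on $P$, and pullbacks from $\T$ to $P$ are left implicit. Put
\[
r=r_\ep:=2\ep^{2/5},\qquad h_\ep:=1+\ep h .
\]
We take $\ep_0$ so small that the balls of radius $3r$ about the points of $S$ are embedded and disjoint.

On $\{\rho\ge r\}\subset M$ we have $h_\ep=1+O(\ep^{3/5})$, and the Gibbons-Hawking ansatz \cite{GH} gives the hyper-K\"ahler triple $\bdeta_\ep$ and its metric $g^0_\ep$:
\[
\eta_{\ep,i}=\ep\,\theta_i\wedge\theta+h_\ep\Theta_i,\qquad
g^0_\ep=h_\ep g_\T+\ep^2h_\ep^{-1}\theta^2 .
\]
In the orthonormal coframe $e^0=-\ep h_\ep^{-1/2}\theta$, $e^i=h_\ep^{1/2}\theta_i$ we have $\eta_{\ep,i}=e^0\wedge e^i+e^j\wedge e^k$. Therefore
\begin{equation}\label{eq GH}
J_i^0\theta_j=\theta_k,\qquad
|\theta_i|^2_{g^0_\ep}=h_\ep^{-1},\qquad
\vol_{g^0_\ep}=\ep h_\ep\,\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta .
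\end{equation}

\subsection{Foscolo's metrics}
For each $s\in S/\{\pm1\}$, the corresponding end of $M$ is a product $W_s\times(0,\rho_0)$, where $W_s$ is a closed $3$-manifold and the second coordinate is $\rho$. The ALF space assigned to $s$ consists of a compact manifold $K_s$ with boundary $W_s$ and an end $W_s\times[R,\infty)$. In \cite[Section 5]{Foscolo} these spaces are truncated and glued to $\{\rho>r/2\}\subset M$ along $\{r/2<\rho<r\}$, by a rescaling of the second coordinate.

Reparametrizing that coordinate inside the ALF pieces identifies the glued manifold, for every $\ep$, with the fixed manifold
\[
X=M\cup\bigcup_sK_s,\qquad \partial K_s\text{ attached at }W_s\times\{0\},
\]
by a diffeomorphism which is the identity on $\{\rho>r/2\}$. This is how we regard the $g_\ep$ as metrics on one manifold. Setting $\mu:=s$ and $\rho:=0$ on $K_s$ extends $\mu$ and $\rho$ continuously to $X$. The map $\mu\colon X\to Y$ is surjective and independent of $\ep$; we do not need it to be smooth outside $M$.

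\begin{thm}[{Foscolo \cite[Section 5.2 and the proof of Theorem 6.17]{Foscolo}}]\label{thm Foscolo}
The metric $g_\ep$ is induced by a hyper-K\"ahler triple $\bdomega_\ep$ on $X$ such that
\[
\kappa=\kappa_\ep:=\sup_{\{\rho\ge r\}}|\bdomega_\ep-\bdeta_\ep|_{g^0_\ep}=O(\ep^{11/10}).
\]
\end{thm}

This is the error bound in Foscolo's existence theorem. He first constructs a closed, approximately hyper-K\"ahler triple $\bdomega'_\ep$ on $X$ which equals $\bdeta_\ep$ on $\{\rho\ge r\}$. He then corrects it to
\begin{equation}\label{eq correction}
\bdomega_\ep=\bdomega'_\ep+d\bm{a}_\ep+\zeta_\ep\bdomega'_\ep,
\end{equation}
where $\zeta_\ep$ is a constant $3\times3$ matrix. For a weight $\delta\in(-1/2,0)$, the corrections satisfy $|d\bm a_\ep|=O(\ep^{3(\delta+2)/5})$ and $|\zeta_\ep|=O(\ep^{(17-4\delta)/10})$. As in \cite{Hattori}, we take $\delta=-1/6$. The exponent affects only the rate of convergence: for Theorem \ref{thm main} it is enough that $\kappa\to0$.

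\section{Smooth maps to the limit space}\label{sec map}
\subsection{Pullbacks}
A map $f$ from a manifold to $Y$ is \emph{smooth} if it lifts, near every point, to a smooth map $\tilde f$ into $\T$. A homotopy is a smooth map $[0,1]\times X\to Y$. These are the notions used in \cite{Hattori}.

If $T$ is a $\{\pm1\}$-invariant covariant tensor field on $\T$, the local tensors $\tilde f^*T$ patch to a smooth tensor $f^*T$. Indeed, let $u,v$ be two lifts on the same open set. Then $u^*T=v^*T$ on the interior of $\{u=v\}$, and also on the open set $\{u\ne v\}$, where $u=-v$. The union of these sets is dense, so equality holds everywhere. In particular, we obtain closed $2$-forms $f^*\Theta_i$ and the energy density $\|df\|^2={\rm tr}_g(f^*g_\T)$.

\subsection{The approximation maps}
Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define $\Phi_r\colon\T\to\T$ by
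\[
\Phi_r(p+v):=p+\chi(|v|/r)\,v\qquad(p\in S,\ |v|\le2r),
\]
and by the identity elsewhere. This map is smooth, moves points by at most $2r$, and has Lipschitz constant at most $1+2\sup|\chi'|$. It commutes with $-1$, so it also acts on $Y$. We put
\[
F_\ep:=\Phi_{r_\ep}\circ\mu\colon X\to Y .
\]

\begin{prop}\label{prop homotopy}
The maps $F_\ep$ are smooth and mutually homotopic.
\end{prop}
\begin{proof}
The map $(\ep,x)\mapsto F_\ep(x)$ on $(0,\ep_0]\times X$ is smooth where $x\in M$, and locally constant where $\rho(x)<r_\ep$. These two open sets cover its domain. Its restriction to $[\ep,\ep']\times X$ is a homotopy from $F_\ep$ to $F_{\ep'}$.
\end{proof}

A map between metric spaces is an \emph{$\alpha$-approximation} if it changes distances by at most $\alpha$ and has $\alpha$-dense image. Gromov-Hausdorff convergence of compact spaces is equivalent to the existence of $o(1)$-approximations, in either direction \cite[Corollary 7.3.28]{BBI}.

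\begin{prop}\label{prop approx}
The maps $F_\ep\colon(X,g_\ep)\to(Y,g_\T)$ are $o(1)$-approximations.
\end{prop}
\begin{proof}
Write $d_\ep$ and $d$ for the distances on $X$ and $Y$. Since $d(F_\ep,\mu)\le2r$, it suffices to prove the statement for the surjection $\mu$.

On $\{\rho\ge r\}$, Lemma \ref{lem compare} gives $\mu^*g_\T\le h_\ep^{-1}g^0_\ep\le(1+o(1))g_\ep$. Follow the image under $\mu$ of a minimizing geodesic from $x$ to $y$. On meeting the closed $r$-ball about a point of $S/\{\pm1\}$, jump to the last point of the path in that ball. There are at most $|S|$ jumps, each of size at most $2r$, and the arcs between them lie in $\{\rho\ge r\}$. Thus $d(\mu(x),\mu(y))\le(1+o(1))d_\ep(x,y)+2r|S|$. The diameter of $(X,g_\ep)$ converges to that of $Y$, so
\begin{equation}\label{eq short}
d(\mu(x),\mu(y))\le d_\ep(x,y)+o(1).
\end{equation}

For the opposite inequality, use the convergence $(X,g_\ep)\to Y$ to choose $o(1)$-approximations $G_\ep\colon Y\to(X,g_\ep)$. By \eqref{eq short} and the surjectivity of $\mu$, the maps $\mu\circ G_\ep\colon Y\to Y$ increase distances by at most $o(1)$ and have $o(1)$-dense images. By the diagonal argument of Arzel\`a and Ascoli, every sequence $\ep\to0$ has a subsequence along which they converge uniformly to a $1$-Lipschitz map. Its image is compact and dense, so it is surjective. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry \cite[Theorem 1.6.15]{BBI}. Hence, along the subsequence,
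\[
d(\mu(x),\mu(y))=d_\ep(x,y)+o(1)
\]
for $x,y\in G_\ep(Y)$. As $G_\ep(Y)$ is $o(1)$-dense, \eqref{eq short} extends this to all $x,y\in X$. The sequence was arbitrary, so the proof is complete.
\end{proof}

\section{The lower bound for the energy}\label{sec lower}
Let $\bdomega$ be a hyper-K\"ahler triple on $X$ with metric $g$, and let $f\colon X\to Y$ be smooth. Hattori's invariant is
\[
\I(f,\bdomega):=\sum_{i=1}^3\int_X\omega_i\wedge f^*\Theta_i .
\]
For a local lift $\tilde f$, put
\[
a_i:=\tilde f^*\theta_i,\qquad D_f:=\frac12\sum_{i=1}^3|J_ia_j-a_k|^2 .
\]
Since $\|df\|^2=\sum_i|a_i|^2$, we have $0\le D_f\le2\|df\|^2$.

\begin{thm}\label{thm lower}
The number $\I(f,\bdomega)$ depends on $f$ only through $[f]$. The function $D_f$ does not depend on the lift, and
\[
\E(f)-\I(f,\bdomega)=\int_XD_f\,\vol_g\ge0 .
\]
\end{thm}
\begin{proof}
If $H$ is a homotopy, then $\sum_i\omega_i\wedge H^*\Theta_i$ is a closed form on $[0,1]\times X$, and Stokes' theorem gives the first claim. Since $\omega_i$ is self-dual, $\omega_i\wedge a_j\wedge a_k=\langle J_ia_j,a_k\rangle\vol_g$. Expanding the three squares, we get
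\[
D_f\,\vol_g=\|df\|^2\vol_g-\sum_i\omega_i\wedge f^*\Theta_i ,
\]
which proves the other two claims.
\end{proof}

\section{The energy of the approximation maps}\label{sec energy}
We put $\I_\ep([f]):=\I(f,\bdomega_\ep)$. From now on, $\E(f)$, $\|df\|$ and $D_f$ are taken with respect to $\bdomega_\ep$ and $g_\ep$.

\begin{thm}\label{thm estimate}
We have
\begin{align*}
\E(F_\ep)&=3\pi\ep\,\vol(\T)\,\bigl(1+O(\kappa+r^3)\bigr),\\
\E(F_\ep)-\I_\ep([F_\ep])&=O\bigl(\ep(\kappa^2+r^3)\bigr).
\end{align*}
\end{thm}
\begin{proof}
For the map $\mu$ we may take $a_i=\theta_i$. Hence \eqref{eq GH} and Lemma \ref{lem compare} give, on $\{\rho\ge r\}$,
\begin{align*}
\|d\mu\|^2\vol_{g_\ep}&=3\ep\,(1+O(\kappa))\,\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta,\\
D_\mu&=\frac12\sum_i|(J_i-J_i^0)\theta_j|^2=O(\kappa^2)\|d\mu\|^2 .
\end{align*}
The fiber integral of $\theta$ is $2\pi$, and $P\to M$ has degree two. So for a $\{\pm1\}$-invariant region $U\subset\{\rho\ge r\}\subset\T$, the energy of $\mu$ on the part of $M$ lying over $U$ is
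\[
3\pi\ep\,(1+O(\kappa))\,\vol(U).
\]
We now divide $X$ into three parts.
\begin{itemize}
\item On $\{\rho<r\}$ the map $F_\ep$ is locally constant, so $\|dF_\ep\|=D_{F_\ep}=0$.
\item On $\{r\le\rho\le2r\}$ we have $D_{F_\ep}\le2\|dF_\ep\|^2\le C\|d\mu\|^2$ by the Lipschitz bound for $\Phi_r$. Here $\vol(U)=O(r^3)$, so both $\|dF_\ep\|^2$ and $D_{F_\ep}$ have integral $O(\ep r^3)$.
\item On $\{\rho>2r\}$ we have $F_\ep=\mu$. The energy of this part is $3\pi\ep(1+O(\kappa))(\vol(\T)+O(r^3))$, and $D_{F_\ep}$ has integral $O(\ep\kappa^2)$.
\end{itemize}
Adding the three contributions and applying Theorem \ref{thm lower} gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Theorem \ref{thm lower}, $\I_\ep$ is well defined on $[X,Y]$ and bounds the energy from below. Propositions \ref{prop approx} and \ref{prop homotopy} give (i) and (ii). Since $\kappa=O(\ep^{11/10})$ and $r^3=8\ep^{6/5}$, Theorem \ref{thm estimate} yields
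\[
\I_\ep([F_\ep])=3\pi\ep\,\vol(\T)\,(1+o(1)),\qquad
\frac{\E(F_\ep)}{\I_\ep([F_\ep])}=1+O(\ep^{6/5}).
\]
For sufficiently small $\ep_0$ these imply (iii) and (iv).
\end{proof}

We end with two comparisons with \cite{Hattori}, which are not needed for the proof.

\begin{rem}
Our maps lie in the same homotopy class as the maps $F'_\ep$ constructed in \cite[Section 4]{Hattori}. The latter agree with $\mu$ on $\{\rho\ge r\}$ and, for small $\ep$, send each component of $\{\rho<r\}$ into the $r$-ball about its puncture. Hence $F_\ep=\Phi_r\circ F'_\ep$. Replacing $\chi$ by $(1-t)\chi+t$ deforms $\Phi_r$ equivariantly to the identity.
\end{rem}

\begin{rem}
In \cite[Section 6]{Hattori}, the matrix with entries $\int_X\omega_{\ep,i}\wedge F_\ep^*\Theta_l$ is determined up to an error $O(\ep^{11/5})$. With our maps it can be read off directly. The closed form $F_\ep^*\Theta_l$ is supported where $\bdomega'_\ep=\bdeta_\ep$, and $\Phi_r$ is homotopic to the identity. Integration over the fibers therefore gives
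\[
\int_X\omega'_{\ep,i}\wedge F_\ep^*\Theta_l
=\pi\ep\int_\T\theta_i\wedge\Phi_r^*\Theta_l
=\pi\ep\,\vol(\T)\,\delta_{il}.
\]
By \eqref{eq correction} and Stokes' theorem, the matrix is exactly $\pi\ep\,\vol(\T)(I_3+\zeta_\ep)$. In particular, $\I_\ep([F_\ep])=3\pi\ep\,\vol(\T)+O(\ep^{27/10})$.
\end{rem}

\end{document}
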